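\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\bar d}
\newcommand{\ba}{\bar\alpha}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Uniform asymptotics of ancient ovals]{Asymptotics of ancient ovals, uniformly in time and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider compact noncollapsed ancient solutions of mean curvature flow in $\R^{n+1}$ with tangent flow $\R^k\times S^{n-k}$ at $-\infty$. We prove that, from $t=-\infty$ until extinction, each of them agrees up to a factor $1+O(1/n)$ with a family of ellipsoids given in closed form by Lambert's function. This comes from estimates in the parabolic, intermediate and tip regions that hold at all times, with constants depending only on $k$. They strengthen the unique asymptotics of Angenent, Daskalopoulos and Sesum, and they give the exact order of the distance from an eccentric oval to the nearest ellipsoid.
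\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ancient ovals}
A mean curvature flow $M_t=\pd K_t\subset\R^{n+1}$ is \emph{ancient} if its time interval is unbounded below. It is \emph{noncollapsed} \cite{SW,An} if $H>0$ and each point is touched from both sides by balls whose radius is a fixed multiple of $1/H$. The compact noncollapsed ancient solutions other than shrinking spheres are the \emph{ancient ovals}. Examples were constructed by White \cite{Wh}, Haslhofer and Hershkovits \cite{HH}, and Du and Haslhofer \cite{DH}.

Confirming formal computations in \cite{Ang}, Angenent, Daskalopoulos and Sesum \cite[Theorem 1.6]{ADS1} found the behavior as $t\to-\infty$ of the ovals with $O(1)\times O(n)$ symmetry. They later proved uniqueness in the two-convex case \cite{ADS2}. The asymptotics were extended to the other cylinders by Du and Haslhofer \cite{DH} and by Du and Zhu \cite{DZ}. In a fixed dimension, Choi, Du and Zhu \cite{CDZhu} made them uniform among ovals that bend almost equally in all long directions at a given early time. Bamler and Lai obtained expansions to every polynomial order in the parabolic region \cite{BL1} and classified all ancient ovals \cite{BL2}; see also Choi, Du and Zhao \cite{CDZhao}.

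These asymptotic results concern the distant past in a fixed dimension. After rescaling, however, an oval is an orbit that connects a cylinder to the sphere, and it may linger near other cylinders on the way \cite{ADS3}. The purpose of this paper is to describe the entire orbit by one formula, with error bounds that do not depend on the oval or on the dimension.

\subsection{Normalization}
By \cite[Theorems 1.2--1.4]{BL2}, an ancient oval can be moved in space and time so that the following holds for some $1\le k\le n-1$. Put
\[
m=n-k,\qquad X=(x,x')\in\R^k\times\R^{m+1},\qquad r=|x'|.
\]
Then $M_t$ vanishes at the origin at $t=0$, its tangent flow at $-\infty$ is $\R^k\times S^m$, and it is invariant under $O(m+1)$ and under each reflection $x_i\mapsto-x_i$. We call such a flow a \emph{$k$-oval}. It has the form $r=U(x,t)$, and its \emph{tips} are the points $\pm p_i=\pm d_i(t)e_i$ on the first $k$ axes. As in \cite{ADS1} we write
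\[
\tau=-\log|t|,\qquad y=\frac{x}{\sqrt{|t|}},\qquad u=\frac{U}{\sqrt{|t|}},\qquad \bd_i=\frac{d_i}{\sqrt{|t|}}.
\]
For $k=1$ and fixed $n$, the result of \cite{ADS1} (Theorem 1.6 and Lemma 6.1 there) is that, as $\tau\to-\infty$,
\begin{equation}\label{eq-ADS}
\frac{u(y,\tau)^2}{2m}=1-\frac{y^2-2}{2|\tau|}+o\Bigl(\frac1{|\tau|}\Bigr),\qquad
\frac{u(z\sqrt{|\tau|},\tau)^2}{2m}\to1-\frac{z^2}2,
\end{equation}
locally uniformly in $y$ and in $|z|<\sqrt2$, and that the magnified tips converge to the bowl soliton.

\subsection{Main results}
Let $W$ be Lambert's function, the inverse of $q\mapsto qe^q$ on $(0,\infty)$.

\begin{theorem}\label{thm-ellipsoid}
For each $k\ge1$ there is a constant $C=C(k)$ with the following property. Let $M_t=\pd K_t$ be a $k$-oval in $\R^{n+1}$, for any $n>k$. After a permutation of the $x_i$ there are $\mu_1\ge\dots\ge\mu_k>0$ such that the ellipsoids
\[
E_t=\Bigl\{\sum_{i=1}^k\frac{x_i^2}{1+q_i(t)}+r^2\le2m|t|\Bigr\},\qquad q_i(t)=W\bigl(\mu_i|t|^{1/m}\bigr),
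\]
satisfy $e^{-C/n}E_t\subset K_t\subset e^{C/n}E_t$ for all $t<0$.
\end{theorem}

The error is smaller while the oval is eccentric. Set $\jy=\sqrt{1+|y|^2}$ and
\[
\eps=\eps(\tau)=\frac{\log(2+q_k)}{m(1+q_k)}\le\frac1m .
\]
Let $\Psi_\lambda$ be the profile of the $(m+1)$-dimensional bowl of speed $\lambda$:
\begin{equation}\label{eq-bowl}
\frac{\Psi_\lambda''}{1+(\Psi_\lambda')^2}+\frac mr\Psi_\lambda'=\lambda,\qquad \Psi_\lambda(0)=\Psi_\lambda'(0)=0 .
\end{equation}

\begin{theorem}\label{thm-main}
In Theorem~\ref{thm-ellipsoid}, $C=C(k)$ and the $\mu_i$ can be chosen so that the following holds for every $\tau\in\R$.
\begin{enumerate}
\item[(i)] {\bf Parabolic region:} At every point,
\[
\Bigl|\frac{u^2}{2m}-1+\sum_i\frac{y_i^2-2}{\bd_i^{\,2}}\Bigr|\le C\eps\,\frac{\jy^3}{\bd_k^{\,2}}.
\]
\item[(ii)] {\bf Intermediate region:} At every point, the tips included,
\[
\Bigl|\log\Bigl(\frac{u^2}{2m}+\sum_i\frac{y_i^2}{\bd_i^{\,2}}\Bigr)\Bigr|\le C\eps .
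\]
\item[(iii)] {\bf Tip region:} We have $\bigl|\log\bigl(2|t|H(p_i)/d_i\bigr)\bigr|\le C\eps$. If $k=1$ and $C\eps<1$, then the cap $M_t\cap\{x\ge(1-\eps)d_1\}$ is a graph $x=d_1-g(r)$ with
\[
\Psi'_{\lambda_-}\le g'\le\Psi'_{\lambda_+},\qquad \lambda_\pm=(1\pm C\eps)H(p_1).
\]
\item[(iv)] {\bf Axes:} For $1\le i\le k$,
\[
\Bigl|\log\frac{\bd_i^{\,2}}{2m(1+q_i)}\Bigr|\le C\eps+C\,\frac{q_i-q_k}{m(1+q_i)} .
\]
\end{enumerate}
\end{theorem}

For a fixed oval and $\tau\to-\infty$ one has $m(1+q_i)=|\tau|-m\log|\tau|+O(1)$ and $\eps\sim\log|\tau|/|\tau|$. Theorem~\ref{thm-main} then gives \eqref{eq-ADS} with errors $O(\log|\tau|/\tau^2)$ and $O(\log|\tau|/|\tau|)$. It also gives a rate of convergence to the bowl, on a cap whose depth is comparable to $\log|\tau|/H(p_1)$. In the setting of \cite{ADS1} all our constants are absolute. For instance, (iv) becomes the following.

\begin{corollary}
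For each $n\ge2$ the $O(1)\times O(n)$ symmetric oval can be scaled so that
\[
\bigl|\bd_1(\tau)^2-2(n-1)(1+q)\bigr|\le C\log(2+q),\qquad q=W\bigl(e^{-\tau/(n-1)}\bigr),
\]
for all $\tau\in\R$, where $C$ is an absolute constant.
\end{corollary}

No choice of ellipsoid improves the order of the error in (ii) for an eccentric oval.

\begin{theorem}\label{thm-sharp}
There are $q_*,c>0$, depending only on $k$, such that the following holds for every $k$-oval at every time with $q_k\ge q_*$. If $E$ is an ellipsoid centered at the origin and $E\subset K_t\subset e^\zeta E$, then $\zeta\ge c\,\eps$.
\end{theorem}

Thus for $q_k\ge q_*$ the logarithm of the Banach--Mazur distance from $K_t$ to the ball is comparable to $\eps$. Taking $q_k=q_*$ shows that the order $1/n$ in Theorem~\ref{thm-ellipsoid} is optimal for every oval.

We take the symmetry of ovals and their qualitative behavior at $-\infty$ from the literature, as stated above and in \S\ref{sec-known}. Our constants come in part from compactness arguments, and we do not estimate their dependence on $k$. We also do not know whether the last term in (iv) is needed. It vanishes for $k=1$ and never exceeds $C/m$.

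\subsection{Outline of the paper}
Like Wang \cite{Wa}, we work with the arrival time $F$, defined by $M_t=\{F=-t\}$. The idea is that $F_i=\pd F/\pd x_i$ solves a linear equation on the whole flow, tips included, and is almost a multiple of $x_i$. In section~\ref{sec-geometric} we bound $D^2F$ with the right dependence on the dimension. Section~\ref{sec-apriori} contains the key estimate, a weighted bound for odd solutions of the linearized equation. In section~\ref{sec-parabolic} it gives an approximate ODE for the bending at $x=0$, which we integrate. Sections~\ref{sec-inter} and~\ref{sec-tip} treat the intermediate and tip regions and finish the proofs of the theorems. The barriers used in the key estimate are built in section~\ref{sec-barriers}.

Unless we say otherwise, $C$, $c$ and the constants implicit in $O(\cdot)$ and $\asymp$ are positive and depend only on $k$. Note that $m\le n\le(k+1)m$. When $m$ is bounded in terms of $k$, a constant depending on $n$ is also of this kind.

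\section{Geometric properties of ancient ovals}\label{sec-geometric}

\subsection{Known results}\label{sec-known}
We use the following facts, as well as standard linear parabolic theory \cite{Li}.
\begin{enumerate}
\item[(P1)] Ancient noncollapsed flows are convex and satisfy $|\nabla^jA|\le C(j,n)H^{j+1}$. In a fixed dimension, a sequence of them with $H=1$ at the space-time origin has a subsequence converging smoothly, for $t\le0$, to an ancient noncollapsed flow \cite{HK1,HK2}.
\item[(P2)] An oval is strictly convex and shrinks to a round point \cite{Hu}. Its arrival time $F:\R^{n+1}\to[0,\infty)$ is convex, by Hamilton's Harnack inequality \cite{Ha}; see \cite[Proposition 3.2]{BLL}.
\item[(P3)] On a fixed $k$-oval let $X_l\in M_{t_l}$ with $t_l\to-\infty$. Magnified by $H(X_l)$ about $(X_l,t_l)$, the flows subconverge smoothly to a shrinking $\R^k\times S^m$ or to $\R^{k-1}$ times a bowl, rotationally symmetric about a translate of $\R^k\times\{0\}$. This is \cite[Corollaries 1.9 and 1.10]{BL1}. They apply because $H(X_l)\to0$, by \eqref{eq-convex} below and the bound $\operatorname{diam}M_t=O(\sqrt{|t|\log|t|})$ from \cite[Theorem 1.8]{DZ} and \cite{BL2}.
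\end{enumerate}

\subsection{The arrival time}
We regard all quantities as functions on $\R^{n+1}\setminus\{0\}$, so that $\tau=-\log F$ and $y=x/\sqrt F$. Euclidean derivatives are denoted by $D$, and derivatives along $M_t$ by $\nabla$ and $\Delta$. We have $H=1/|DF|$, the outer normal is $\nu=H\,DF$, and the normal time derivative is $\pd_t=-H\pd_\nu$. Put
\[
B=D^2F,\qquad \Pi=I-\nu\otimes\nu,\qquad S=A/H,\qquad \rho=B(\nu,\nu),\qquad b=F_r/r .
\]
Then $S$ is the restriction of $B$ to the tangent space, $\nabla\log H=-H\,\Pi B\nu$, and $\rho=\pd_tH/H^3$. The number $b$ is an eigenvalue of $B$ and of $S$ of multiplicity at least $m$, with eigenvectors in $\{0\}\times\R^{m+1}$. Convexity of $F$ gives
\begin{equation}\label{eq-convex}
F\le X\cdot DF=x\cdot D_xF+br^2,\qquad\text{hence}\qquad H\le|X|/F .
\end{equation}
The flow equation is $\tr(\Pi B)=1$. Its linearization
\[
\cL w=\tr(\Pi D^2w)-2H\,\Pi B\nu\cdot Dw=\Delta w+2\nabla\log H\cdot\nabla w-\pd_tw
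\]
annihilates the derivative of $F$ along any Killing field. The evolution equations in \cite{Hu} say that $\cL S=0$ as a tensor equation. They also give
\begin{equation}\label{eq-L}
\cL\log H=|\nabla\log H|^2-|A|^2,\qquad \cL\frac1H=\frac{|A|^2}H,\qquad \cL|S|^2=2|\nabla S|^2 .
\end{equation}

\begin{lemma}\label{lem-infinity}
As $|X|\to\infty$ we have $D_x^2F\to0$, $\liminf b\ge1/(m+1)$ and $\limsup\lambda_{\max}(S)\le1/m$. If $m\ge3$, then $\limsup\lambda_{\max}(B)\le2/m$.
\end{lemma}

\begin{proof}
Since $B$ is scale invariant, (P3) reduces this to the cylinder, where $F=r^2/2m$ and all is clear, and to the function $F=x_1+\Psi_1(r)$. For the latter put $w=\Psi_1'\ge0$ and $z=w/r$. The eigenvalues of $B$ on $\R^{m+1}$ are $z$ and $w'$, and the nonzero eigenvalues of $S$ are $z$ and $1-mz$. By \eqref{eq-bowl},
\[
w''=\frac{2w(w')^2}{1+w^2}-\frac mr(1+w^2)(w'-z).
\]
So $w'-z=rz'$, which vanishes at $r=0$, increases wherever it is negative. Hence $w'\ge z\ge z(0)=1/(m+1)$, and then $z\le1/m$ by \eqref{eq-bowl}. Where $w'=2z$ we have $rw''\le(2-m)(1+w^2)z$. For $m\ge3$ the ratio $w'/z$, which starts at $1$, therefore never reaches $2$.
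\end{proof}

Let $o_\tau$ be any point with $x=0$ at time $\tau$, and define
\[
\alpha_i(\tau)=F_{ii}(o_\tau),\qquad h_i=\frac1{\alpha_i},\qquad \alpha_i^*(\tau)=\sup_{\tau'\le\tau}\alpha_i(\tau'),\qquad \ba=\max_i\alpha_i^* .
\]
By symmetry the eigenvalues of $S$ at $o_\tau$ are the $\alpha_i$ and $b$, so that
\begin{equation}\label{eq-center}
mb(o_\tau)=1-\sum_i\alpha_i(\tau).
\end{equation}
Each $\alpha_i$ is positive, tends to $0$ as $\tau\to-\infty$, and tends to $1/n$ as $\tau\to\infty$.

\begin{lemma}\label{lem-basic}
We have $S\le1/m$, $\alpha_i\le1/(m+1)$, and
\[
0\le\frac{F_i}{x_i}\le b\le\frac1m,\qquad \frac{r^2}{2n}\le F\le\frac{|X|^2}{2m}.
\]
\end{lemma}

\begin{proof}
The maximum of $\lambda_{\max}(S)$ over $M_t$ is nonincreasing, so Lemma~\ref{lem-infinity} gives $b\le\lambda_{\max}(S)\le1/m$. The quotient $F_i/x_i$ is the mean of $F_{ii}$ over the segment from $X$ to its projection on $\{x_i=0\}$. As $F_{ii}\ge0$ is bounded and tends to $0$ at infinity, the same is true of $F_i/x_i$. Hence
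\[
J=x_i\,\pd_{x_1'}F-x_1'F_i=x_ix_1'\,(b-F_i/x_i)
\]
is nonnegative on $M_t\cap\{x_i\ge0,\,x_1'\ge0\}$ for $t\ll0$. It vanishes on the boundary of this set and $\cL J=0$, so it stays nonnegative. Thus $F_i/x_i\le b$. By \eqref{eq-center} it follows that $\alpha_i\le1/(m+1)$ and $b(o_\tau)\ge1/n$. The latter gives $F(x,x')\ge F(0,x')\ge r^2/2n$. The upper bound for $F$ follows from $X\cdot DF\le|X|^2/m$.
\end{proof}

\subsection{A bound for the Hessian}

\begin{prop}\label{prop-hessian}
We have $0\le B\le C/m$.
\end{prop}

\begin{proof}
For bounded $m$ this is (P1), so let $m$ be large. Let $\beta=\lambda_{\max}(B)$ and $\sigma=|\nu'|^2$, where $\nu'$ is the $\R^{m+1}$ component of $\nu$. We claim that
\[
\log(m\beta)+\sigma<1+\log100 .
\]
This holds for $t\ll0$ by Lemma~\ref{lem-infinity}. Suppose that it first fails at $X_0$. Then $100\le m\beta\le100e$ at $X_0$.

Let $\mathbf e$ be a unit eigenvector for $\beta$ at $X_0$ and let $\theta_1,\dots,\theta_n$ be an orthonormal tangent basis. Let $v_l$ be the component of $(\pd_{\theta_l}B)\mathbf e$ orthogonal to $\mathbf e$, and put $N^2=\sum|v_l|^2$. Define
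\[
Y=\mathbf e+\beta(X_0)^{-1}\sum_l\bigl((X-X_0)\cdot\theta_l\bigr)v_l,\qquad \tilde\beta=\frac{B(Y,Y)}{|Y|^2}\le\beta .
\]
At $X_0$ we have $\tilde\beta=\beta$, so the function $Z=\log\tilde\beta+\sigma$ satisfies $\nabla Z=0$ and $\cL Z\le0$ there. Expanding to second order and using $B\ge0$ we also find, at $X_0$,
\[
D\tilde\beta=DF_{\mathbf{ee}},\qquad \cL\tilde\beta\ge\cL F_{\mathbf{ee}}+2N^2/\beta .
\]
In particular $|\nabla F_{\mathbf{ee}}|=\beta|\nabla\sigma|\le2\beta H/m$.

Differentiate $\tr(\Pi B)=1$ twice in the direction $\mathbf e$. With $\dot\nu=H\,\Pi B\mathbf e$ the result is
\[
\cL F_{\mathbf{ee}}=4D^3F(\mathbf e,\nu,\dot\nu)+2B(\dot\nu,\dot\nu)-4HB(\nu,\mathbf e)B(\nu,\dot\nu)-2\rho|\dot\nu|^2 .
\]
Since $\dot\nu$ is tangential and $|\dot\nu|\le H\beta$, this is at least $-4H\beta(N+|\nabla F_{\mathbf{ee}}|)-6H^2\beta^3$. Therefore
\begin{equation}\label{eq-logbeta}
\cL\log\tilde\beta\ge N^2/\beta^2-CH^2/m^2 .
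\end{equation}
From $\tr S=1$ and $0\le S\le1/m$ we get $mb\ge1-k/m$ and $|A|^2\le H^2/m$. Also $(\pd_t-\Delta)\nu=|A|^2\nu$ and $|\nabla\nu'|^2\ge mb^2H^2$. So at $X_0$
\begin{equation}\label{eq-sigma}
\cL\sigma=2|\nabla\nu'|^2-2|A|^2\sigma+2\nabla\log H\cdot\nabla\sigma\ge2(1-\sigma)\frac{H^2}m-C\frac{H^2}{m^2}.
\end{equation}
If $\sigma\le\frac12$, then \eqref{eq-logbeta} and \eqref{eq-sigma} give $\cL Z>0$ for large $m$, a contradiction.

Let $\sigma>\frac12$. Since $\beta|\Pi\mathbf e|^4\le B(\Pi\mathbf e,\Pi\mathbf e)\le|\Pi\mathbf e|^2/m$, we have $|\Pi\mathbf e|\le\frac1{10}$, and so $|\mathbf e\cdot Dr|\ge\frac12$. A unit vector $\theta$ tangent to the $O(m+1)$ orbit is orthogonal to $\mathbf e$, because $\beta>b$, and it satisfies
\[
D^3F(\theta,\theta,\mathbf e)=\pd_{\mathbf e}b=(\beta-b)\,\mathbf e\cdot Dr/r .
\]
There are $m$ such directions, and $1/r\ge Hb$. Hence $N^2/\beta^2\ge H^2/(20m)$, and again $\cL Z>0$ for large $m$.
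\end{proof}

We measure the curvature by $\Theta=2FH^2/m$, which equals $1$ on the shrinking cylinder. Since $F\ge0$, Proposition~\ref{prop-hessian} implies $|DF|^2\le CF/m$. Together with \eqref{eq-convex} and $r^2\le2nF$ this gives
\begin{equation}\label{eq-Theta}
c\le\Theta\le C\bigl(1+|y|^2/m\bigr).
\end{equation}

\section{A priori estimates}\label{sec-apriori}

\subsection{The linear operators and their barriers}
Let $\eta=\eta(k)\le\frac1{20}$ be a small constant, which we shall decrease finitely many times. A smooth function $a(\tau)$ is \emph{admissible} if $0\le a\le\min\{\eta,1/m\}$. For such $a$ we consider the parabolic operator
\[
\cD_aw=-F(\cL w-2aH\pd_\nu w)=F\bigl((1-2a)\pd_tw-\Delta w-2\nabla\log H\cdot\nabla w\bigr).
\]
We have $\cL F_i=0$ and $\cL x_i=-2H\pd_\nu F_i+2H^2\rho F_i$. The extra term in $\cD_a$ is there to cancel the normal derivative of $F_i$. Indeed, using $\nu_i=HF_i$ we obtain
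\begin{equation}\label{eq-identity}
\cD_a(F_i-ax_i)=a\,\Theta\,(m\rho-ma)\,F_i-(1-2a)\,a'x_i .
\end{equation}
If $w$ is written as a function of $x$ and $t=-F$, then
\begin{equation}\label{eq-chart}
\cD_aw=F\bigl((1-2a)w_t-\tr(\Pi D_x^2w)+\mathbf v\cdot D_xw\bigr),\qquad |\mathbf v|\le C\sqrt{\frac{\Theta}{mF}} .
\end{equation}
Here $\mathbf v=2H(\Pi B\nu+a\nu)$, and the bound comes from Proposition~\ref{prop-hessian}.

\begin{lemma}\label{lem-barriers}
There are a constant $L=L(k)$ and a function $\Lambda=C_1+\log\Theta-C_0|S|^2$, where $C_0,C_1\in[0,C]$ depend only on $k$ and $m$, such that $10\le\Lambda\le C\log(2+\Theta)$ and the following holds.

{\bfseries\upshape(a)} For $2\le j\le7$ and admissible $a$, the function $V_j=\jy^j\Lambda$ satisfies
\[
\cD_aV_j\ge\tfrac34V_j+c\,\Theta\jy^j\ \text{ if }|y|\ge L,\qquad \cD_aV_j\ge\tfrac34(V_j-C_2)\ \text{ everywhere},
\]
where $C_2=C_2(k)>0$.

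{\bfseries\upshape(b)} On $\{|y|\ge L\}$ there is a function $\Gamma$ with $|x|/2\le\Gamma\le|x|$ and $\cD_0\Gamma\ge0$.
\end{lemma}

The proof uses only section~\ref{sec-geometric} and \eqref{eq-chart}, and is given in section~\ref{sec-barriers}. By (a), for any $\tau_1$ the function
\begin{equation}\label{eq-Vhat}
\hat V_j=C_2+e^{-3(\tau-\tau_1)/4}(V_j-C_2),\qquad\tau\ge\tau_1,
\end{equation}
is a positive supersolution of $\cD_0$ that equals $V_j$ at $\tau=\tau_1$.

\subsection{Compactness}\label{sec-compactness}
Parabolic scaling translates $\tau$ and preserves $y$, $\Theta$, $V_j$ and the form of $\cD_a$. We shall take two kinds of limits.

\emph{Fixed $m$.} Let $\cF_m$ be the closure, under locally uniform convergence, of the set of arrival times of $k$-ovals in $\R^{k+m+1}$. It is compact by Lemma~\ref{lem-basic} and convexity. By (P1) and \eqref{eq-Theta} the convergence is smooth where $F>0$, so the pointwise inequalities proved so far hold on $\cF_m$. Every point has a backward parabolic neighborhood of radius $c(n)/H$ with bounded geometry, on which $F$, $H$, $\jy$ and $\Lambda$ change by bounded factors. Since $H\sqrt F\le C(n)\jy$, interior estimates give
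\begin{equation}\label{eq-gradient}
|w|\le\sqrt F\,V_j,\quad|\cD_aw|\le\sqrt F\,\Theta V_j\quad\Longrightarrow\quad|\nabla w|\le C(n)V_{j+1}.
\end{equation}
Here the hypotheses are assumed on $[\tau-\frac12,\tau]$ and the conclusion holds at time $\tau$.

Each point with $|y|\le R$ is joined to $o_\tau$, within $M_t\cap\{|y|\le R\}$, by a path of length at most $C(n,R)\sqrt F$. So the level sets are connected, and the weak Harnack inequality holds on $\{|y|\le R\}$ with a constant depending only on $n$ and $R$. The level sets may be noncompact, but the supersolution $\hat V_7$ shows that the comparison principle for $\cD_0$ holds for functions that are $O(V_6)$.

Suppose that $F\in\cF_m$ has $\alpha_i=0$ for $\tau\le T$. On $\{x_i\ge0\}$ the function $F_i$ is a nonnegative solution of $\cL F_i=0$, and it vanishes together with its gradient at $o_\tau$. By Hopf's lemma and the strong maximum principle, $F_i\equiv0$ for $\tau\le T$. We then say that $F$ \emph{splits}. In that case $\pd_i$ is tangential and commutes with $\cD_0$.

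\emph{$m\to\infty$.} By Lemma~\ref{lem-basic}, $2m|t|-|x|^2\le U^2\le2n|t|$. So an $O(m+1)$ invariant function on the flow becomes a function of $(x,t)$, on sets that exhaust $\R^k\times(-\infty,0)$. On compact sets $\Theta$ is bounded and $|\nu_i|\le H|x_i|/m\to0$. By \eqref{eq-chart} the coefficients of $F^{-1}\cD_a$ converge locally uniformly to those of the heat operator, at a rate that does not depend on the oval. Interior $W^{2,p}$ estimates therefore hold uniformly for large $m$.

The two cases together give, for $O(m+1)$ invariant $w$ and with $C=C(k)$,
\begin{equation}\label{eq-at-o}
|\pd_iw(o_{\tau_0})|\le C\sup\Bigl\{\frac{|w|+|\cD_aw|}{\sqrt F}\ :\ |y|\le1,\ \tau_0-1\le\tau\le\tau_0\Bigr\}.
\end{equation}

\subsection{A Liouville theorem}
The next argument adapts the proof of Harris' ergodic theorem given by Hairer and Mattingly \cite{HM}.

\begin{lemma}\label{lem-liouville}
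For each $m$ there is $\gamma_m\in(0,\frac14]$ with the following property. If $F\in\cF_m$, $\cD_0v=0$ for $\tau\le T$, and $v/(F^{\gamma_m}V_6)$ is bounded there, then $v$ is constant.
\end{lemma}

\begin{proof}
Write $V=V_6$ and $R=16C_2$. Suppose that $|v-\lambda|\le1+\beta V$ at time $\tau_1$, for constants $\lambda$ and $\beta>0$. The functions $1+\beta\hat V_6\pm(v-\lambda)$ are then nonnegative supersolutions for $\tau\ge\tau_1$, and their sum is at least $2$. By the weak Harnack inequality one of them is at least $\delta$ on $\{V\le R\}$ at time $\tau_1+1$. Here $\delta\in(0,1)$ depends only on $n$ and $k$. Take $\beta=\delta/(4C_2)$. For one of the numbers $\lambda'=\lambda\pm\delta/2$ we get, at time $\tau_1+1$,
\[
|v-\lambda'|\le1-\frac\delta2+\beta\Bigl(C_2+\frac V2\Bigr)+\frac{\delta V}R\le\Bigl(1-\frac\delta4\Bigr)(1+\beta V).
\]
So $\inf_\lambda\sup_{M_t}|v-\lambda|/(1+\beta V)$ shrinks by the factor $1-\delta/4$ in each unit of $\tau$. If $e^{\gamma_m}(1-\delta/4)<1$, it vanishes identically. Then $v$ depends only on $\tau$, and is constant by the equation.
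\end{proof}

\subsection{The key estimate}

\begin{prop}\label{prop-key}
For small $\eta$ there are numbers $\gamma=\gamma(k,m)\in[c,\frac14]$ such that the following holds. Let $\alpha_i^*(\tau_0)\le\eta$, let $a$ be admissible, let $2\le j\le5$, and put
\[
\Omega=e^{\gamma(\tau_0-\tau)}\sqrt F .
\]
Let $w$ be smooth on $\{\tau\le\tau_0\}$, invariant under $O(m+1)$ and odd in $x_i$, with $w/(\sqrt F\jy)$ bounded. If
\[
|\cD_aw|\le\omega\,\Omega\,\Theta\jy^j\quad\text{and}\quad|\pd_iw(o_{\tau_0})|\le\omega,
\]
then $|w|\le C\omega\,\Omega V_j$ on $\{\tau\le\tau_0\}$. The constant $C$ does not grow if $\eta$ is decreased.
\end{prop}

\begin{proof}
We use a blow-up argument in the spirit of \cite{Si}. The ratio $|w|/(\Omega V_j)$ tends to $0$ as $\tau\to-\infty$, so it attains a maximum $N$. By Lemma~\ref{lem-barriers}(a) and $\frac12+\gamma\le\frac34$, we have $\cD_a(\Omega V_j)\ge c\,\Omega\Theta\jy^j$ for $|y|\ge L$. If the maximum is attained where $|y|\ge L$, then $\cD_a(N\Omega V_j\mp w)\le0$ at that point, and so $cN\le\omega$.

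It remains to exclude sequences with $\omega_l/N_l\to0$ whose maximum points lie in $\{|y|\le L\}$. It is enough to do so in two cases:
\begin{enumerate}
\item $m_l\to\infty$ and $\gamma=\frac14$;
\item $m$ is fixed, $\gamma=\gamma_m$, and $\eta_l\to0$.
\end{enumerate}
The first case proves the proposition for all large $m$. The second then treats each of the finitely many other values.

Rescale so that the maximum occurs at $\tau=0$, and let $\tau_l\ge0$ be the final time. Along a subsequence, either $\tau_l\to\infty$ or $\tau_l$ is bounded. In the latter case we rescale once more so that $\tau_l=0$. After multiplying $w_l$ by a constant we have, for $\tau\le\tau_l$,
\[
|w_l|\le F^{1/2+\gamma}V_j,\qquad|\cD_{a_l}w_l|\le o(1)F^{1/2+\gamma}\Theta\jy^j,\qquad\pd_iw_l(o_{\tau_l})\to0 .
\]
Equality holds in the first inequality at a point with bounded $y$ and $\tau$. In both cases $a_l\to0$. By \S\ref{sec-compactness}, a subsequence of $w_l$ converges locally uniformly, with its spatial gradient and up to the final time, to a function $w\not\equiv0$ that is odd in $x_i$.

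In case (1), $w$ solves the heat equation on $\R^k$ and $|w|\le C|t|^{3/4}\jy^j$. So $w$ is a polynomial. The bound on $\{|y|\le1\}$ shows that its parabolic degree is less than $2$, whence $w=\lambda x_i$. In case (2) the limit flow splits. Then $v=\pd_iw$ solves $\cD_0v=0$, and $|v|\le C(n)F^\gamma V_6$ by \eqref{eq-gradient}. By Lemma~\ref{lem-liouville} we again have $w=\lambda x_i$.

If $\tau_l=0$, then $\lambda=\pd_iw(o_0)=0$. If $\tau_l\to\infty$, we evaluate at $y=e_i$ to get $|\lambda|\le CF^\gamma$ for every $F>0$, and again $\lambda=0$. This contradicts $w\not\equiv0$.
\end{proof}

\section{Asymptotics of the parabolic region}\label{sec-parabolic}

\subsection{First consequences of the key estimate}
Suppose that $\alpha_i^*(\tau_0)\le\eta$ and put $a_0=\alpha_i(\tau_0)$. Proposition~\ref{prop-key} with $w=F_i$, $a=0$ and $j=2$ gives
\begin{equation}\label{eq-first}
|F_i|\le Ca_0\Omega V_2\le Ca_0\Omega\jy^3\qquad(\tau\le\tau_0).
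\end{equation}
Insert this in \eqref{eq-identity} with $a\equiv a_0$, and apply the proposition with $j=3$:
\begin{equation}\label{eq-second}
|F_i-a_0x_i|\le Ca_0^2\,\Omega V_3\qquad(\tau\le\tau_0).
\end{equation}
By \eqref{eq-at-o}, $|\alpha_i-a_0|\le Ca_0^2$ on $[\tau_0-1,\tau_0]$. We take $\eta$ so small that this is at most $a_0/2$. Adding up unit steps we find
\begin{equation}\label{eq-lipschitz}
|h_i(\tau)-h_i(\tau')|\le C(1+|\tau-\tau'|)
\end{equation}
for all $\tau,\tau'\le\tau_0$. The next lemma needs no smallness assumption.

\begin{lemma}\label{lem-rough}
For all $\tau\in\R$ and $s\ge0$,
\[
|F_i|\le C\alpha_i^*\sqrt F\jy,\qquad\alpha_i(\tau+s)\le C(1+s)\alpha_i^*(\tau),\qquad0\le\frac{u(0,\tau)^2}{2m}-1\le C\ba .
\]
\end{lemma}

\begin{proof}
Where $\alpha_i^*\ge\eta$ the first two bounds follow from Lemma~\ref{lem-basic}. Let $\alpha_i^*(\tau_0)<\eta$. Applying \eqref{eq-first} at each time $\tau\le\tau_0$ gives $|F_i|\le C\alpha_i^*(\tau_0)\sqrt F$ on $\{|y|\le L,\,\tau\le\tau_0\}$. On $\{|y|\ge L,\,\tau\le\tau_0\}$ we compare $\pm F_i$ with the supersolution $C\alpha_i^*(\tau_0)\Gamma+\delta F^{3/4}V_2$, which exceeds $|F_i|$ for $\tau\ll0$. Letting $\delta\to0$ proves the first bound.

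For the second, let $\tau'$ be the smaller of $\tau_0+s$ and the first time at which $\alpha_i=\eta$. By \eqref{eq-lipschitz}, $h_i(\tau_0)\le C(1+s)h_i(\tau')$. Since $\alpha_i(\tau_0+s)\le\alpha_i(\tau')/\eta$, the bound follows.

On $\{x=0\}$ we have $dF=b\,d(r^2/2)$. So by \eqref{eq-center},
\begin{equation}\label{eq-radius}
\frac{u(0,\tau)^2}{2m}=\int_0^\infty\frac{e^{-s}\,ds}{1-\sum_i\alpha_i(\tau+s)} .
\end{equation}
The denominator is at least $m/n$, and the third bound follows from the second.
\end{proof}

\subsection{Closeness to the cylinder}

\begin{lemma}\label{lem-cylinder}
There is $\delta_0=\delta_0(k)\in(0,\eta]$ such that, wherever $\ba\jy^2\le\delta_0$,
\[
r^2\ge\frac{mF}2,\qquad\Bigl|\frac1{mb}-1\Bigr|\le C\ba\jy,\qquad|\Theta-1|+|m\rho-1|\le C\ba\jy^2 .
\]
\end{lemma}

\begin{proof}
Scale so that the given point has $t=-1$ and $x=x_0$, and put $\xi=\ba(0)\langle x_0\rangle$. Consider the points of the flow with $-2\le t\le-1$ and $|x|\le|x_0|+1$. There $|D_xF|\le C\xi$ by Lemma~\ref{lem-rough}. For small $\delta_0$, \eqref{eq-convex} then gives $br^2\ge\frac12$. With Lemma~\ref{lem-basic} we obtain $m/2\le r^2\le4n$, $b\asymp1/m$ and $H\le1/(br)\le C\sqrt m$. So $U$ is defined and smooth for all these $(x,t)$, and
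\[
|DU|=\frac{|D_xF|}{br}\le C\sqrt m\,\xi\le C,\qquad|D^2U|\le C\,\frac Hm\le C .
\]
It solves $U_t=g^{jl}U_{jl}-m/U$, where $g^{jl}=\delta_{jl}-U_jU_l/(1+|DU|^2)$. Hence each $P=U_i$ solves
\[
P_t=g^{jl}P_{jl}+\frac{\pd g^{jl}}{\pd U_p}U_{jl}P_p+\frac m{U^2}P .
\]
This equation is uniformly parabolic with bounded coefficients. Since $U\asymp\sqrt m$, the derivatives of $m/U^2$ are controlled by $DU$ and its derivatives, independently of $m$. The Krylov--Safonov, $W^{2,p}$ and Schauder estimates therefore bound each derivative of $DU$ at $(x_0,-1)$ by $C\sqrt m\,\xi$.

Now $1/(mb)=-UU_t/m=1-Ug^{jl}U_{jl}/m$. So $1/(mb)-1$ and its first derivatives in $(x,t)$ are $O(\xi)$ at our point. Differentiating $F_r=r\,b(x,-F)$ we obtain
\[
F_{rr}=\frac{1+O(\xi)}m,\qquad|D_xF_r|\le\frac{C\xi}{\sqrt m}.
\]
The $\R^k$ component of $\nu$ is $O(\sqrt m\,\xi)$, and $|D_x^2F|\le C/m$. Hence $m\rho=1+O(\xi+m\xi^2)$. Note that $\xi+m\xi^2\le2\ba\jy^2$. Finally
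\[
\Theta=\frac{2m}{U^2}\cdot\frac1{(mb)^2(1+|DU|^2)} ,
\]
and $U^2/2m=1+O(\ba\jy^2)$ by Lemma~\ref{lem-rough} and $|D(U^2)|\le Cm\xi$.
\end{proof}

\subsection{The differential equation for the bending}
We shall see that $h_i$ almost solves
\begin{equation}\label{eq-ode}
\frac{dh}{d\tau}=-1+\frac mh,\qquad h>m .
\end{equation}
For $h=m(1+q)$ this reads $(q+\log q)'=-1/m$. The solutions are therefore the functions $h=m\bigl(1+W(\mu e^{-\tau/m})\bigr)$ with $\mu>0$.

\begin{lemma}\label{lem-ode}
Suppose that $\alpha_i^*(\tau_0)\le\eta$, and let $h$ solve \eqref{eq-ode} with $h(\tau_0)=h_i(\tau_0)$. Then
\begin{align}
|h_i-h|&\le C\ba(\tau_0)&&\text{on }[\tau_0-1,\tau_0],\label{eq-step}\\
|F_i-\alpha_ix_i|&\le C\alpha_i\alpha_i^*\sqrt{\ba F}\,\jy^2\Lambda&&\text{at time }\tau_0.\label{eq-fine}
\end{align}
\end{lemma}

\begin{proof}
The function $a=1/h$ satisfies $a'=a^2(1-ma)$ and $0<a\le a_0=\alpha_i(\tau_0)$ for $\tau\le\tau_0$. It is admissible there. For $w=F_i-ax_i$, \eqref{eq-identity} becomes
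\[
\cD_aw=aGF_i+a(1-2a)(1-ma)\,w,\qquad G=\Theta(m\rho-ma)-(1-2a)(1-ma).
\]
In this proof $\ba$ and $\alpha_i^*$ are evaluated at $\tau_0$. Proposition~\ref{prop-hessian}, \eqref{eq-Theta} and Lemma~\ref{lem-cylinder} give
\[
|G|\le C\Theta\min\{1,\ba\jy^2\}\le C\Theta\sqrt{\ba}\,\jy .
\]
Estimating $F_i$ by \eqref{eq-first} or by Lemma~\ref{lem-rough}, we get $|aGF_i|\le\omega\,\Omega\Theta\jy^j$ for each of the pairs
\[
(j,\omega)=(5,\ Ca_0^2\ba),\qquad(j,\omega)=(2,\ Ca_0\alpha_i^*\sqrt{\ba}).
\]
Let $N=\sup|w|/(\Omega V_j)<\infty$. As $\Lambda\le C\Theta$, the last term in the equation for $w$ is at most $C\eta N\Omega\Theta\jy^j$. Since $\pd_iw(o_{\tau_0})=0$, Proposition~\ref{prop-key} gives $N\le C(\omega+\eta N)$, with $C$ independent of $\eta$. We now fix $\eta$ so that $C\eta\le\frac12$, and conclude that $N\le2C\omega$. The second pair gives \eqref{eq-fine}. The first pair and \eqref{eq-at-o} give $|\alpha_i-a|\le Ca_0^2\ba$ on $[\tau_0-1,\tau_0]$. Both $\alpha_i$ and $a$ are at least $a_0/2$ there, so \eqref{eq-step} follows.
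\end{proof}

\subsection{Two lemmas for bounded dimension}
For large $m$ the error in \eqref{eq-step} is always small, because $\ba\le1/m$. For bounded $m$ it stops being small as soon as one axis is short. The next two lemmas cover that situation. In them, constants may depend on $m$.

\begin{lemma}\label{lem-growth}
For each $m$ there are $\eta_m\in(0,\eta]$ and $T_m<\infty$ such that $\alpha_i^*(\tau_0)\le\eta_m$ implies $h_i(\tau)\ge h_i(\tau_0)+1$ for some $\tau\in[\tau_0-T_m,\tau_0]$.
\end{lemma}

\begin{proof}
If not, there is a sequence of ovals with $\alpha_i^*(0)\to0$ and $h_i\le h_i(0)+1$ on $[-l,0]$. A subsequence converges to some $F\in\cF_m$ that splits for $\tau\le0$. By \eqref{eq-second} and \eqref{eq-identity} we may assume that the functions $(F_i-a_0x_i)/a_0^2$, where $a_0=\alpha_i(0)$, converge to a solution of $\cD_0w=m\rho\Theta x_i$. Then $v=\pd_iw$ satisfies
\[
\cD_0v=m\rho\Theta\ge0,\qquad v(o_\tau)=\lim\bigl(h_i(0)-h_i(\tau)\bigr)\ge-1 .
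\]
Apply \eqref{eq-second} with any final time $\tau_1\le0$, pass to the limit, and use \eqref{eq-gradient}. This gives
\begin{equation}\label{eq-osc}
|v-v(o_{\tau_1})|\le CV_4\qquad\text{for }\tau_1-\tfrac12\le\tau\le\tau_1 .
\end{equation}
In particular $v\ge-CV_4$. For $\delta>0$ the function $v+\delta\sqrt F\,V_5$ therefore attains its minimum over $\{\tau\le0\}$. It is a strict supersolution for $|y|\ge L$, so the minimum lies in $\{|y|\le L\}$. Hence $\inf v$ is finite, and it is approached at points with $|y|\le L$.

Rescale so that these points have $\tau=0$, and use \eqref{eq-osc} to take another limit. The new function $v$ attains its minimum at $\tau=0$, so it is constant for $\tau\le0$. Thus $\rho=0$ for $\tau\le0$ on the new limit. But $\rho=F_{rr}$ on $\{x=0\}$, and this contradicts $F\ge r^2/2n$.
\end{proof}

\begin{lemma}\label{lem-short}
For each $m$ and $\theta>0$ there is $\theta'>0$ such that $\alpha_i(\tau_1)\ge\theta$ implies $\alpha_i\ge\theta'$ on $[\tau_1,\infty)$.
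\end{lemma}

\begin{proof}
Let $\alpha_{(1)}\le\dots\le\alpha_{(k)}$ be the $\alpha_i$ in increasing order. Let $\Sigma_j$ be the sum of the $j$ smallest eigenvalues of $S$. It is a concave function of $S$, so $\cD_0\Sigma_j\ge0$ in the viscosity sense. Since $\alpha_i\le b$, we have $\alpha_{(j)}\le\Sigma_j(o_\tau)\le k\alpha_{(j)}$. Choose $R$ so that the function $\hat V_2$ from \eqref{eq-Vhat} is at most $R/2$ on $\{x=0\}$.

Suppose that $\alpha_{(j)}(\tau_1)\ge\theta$. By compactness of $\cF_m$ and the strong maximum principle, $\Sigma_j\ge\theta_1(\theta)>0$ on $\{V_2\le R\}$ at time $\tau_1$. Hence $\Sigma_j\ge\theta_1(1-\hat V_2/R)$ for all $\tau\ge\tau_1$. So $\alpha_{(j)}\ge\psi(\theta):=\min\{\theta,\theta_1/2k\}$ on $[\tau_1,\infty)$.

Now choose $j$ with $\alpha_i(\tau_1)=\alpha_{(j)}(\tau_1)$. Then $\alpha_i\ge\psi(\theta)$ as long as $\alpha_i\ge\alpha_{(j)}$. At the infimum of the later times where this last inequality fails, $\alpha_i=\alpha_{(j-1)}\ge\psi(\theta)$, and we repeat the argument with $j-1$. This ends after at most $k$ steps.
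\end{proof}

\subsection{Integrating the differential equation}

\begin{prop}\label{prop-axes}
After a permutation of the $x_i$ there are solutions $\hat h_i=m(1+q_i)$ of \eqref{eq-ode}, with $q_1\ge\dots\ge q_k$, such that for all $\tau\in\R$
\[
h_i\asymp\hat h_i,\qquad|h_i-\hat h_i|\le C\bigl(\log(2+q_k)+q_i-q_k\bigr).
\]
Moreover, \eqref{eq-lipschitz} holds for all $\tau,\tau'\in\R$.
\end{prop}

\begin{proof}
Choose $m_0\ge1/\eta$ so that the error in \eqref{eq-step} is at most $\frac14$ for $m\ge m_0$. Choose $\kappa\ge2(k+1)$ so that $1/\kappa\le\eta_m$ for all $m<m_0$. The function $h_i$ goes from $\infty$ to $n<\kappa m$, so there is a first time $\tau_i$ at which $h_i=\kappa m$. Order the coordinates so that $\tau_1\ge\dots\ge\tau_k$. Let $\hat h_i$ solve \eqref{eq-ode} with $\hat h_i(\tau_i)=\kappa m$. Then $\hat h_i\asymp m+(\tau_i-\tau)_+$.

\emph{Step 1: $|h_i-\hat h_i|\le C$ for $\tau\ge\tau_i$.} Let $m\ge m_0$, so that \eqref{eq-step} holds at all times with error $C/m$. Two solutions of \eqref{eq-ode} satisfy $(h-\tilde h)'=-m(h-\tilde h)/(h\tilde h)$. So the numbers $E_l=|h_i-\hat h_i|(\tau_i+l)$ obey
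\[
E_{l+1}\le e^{-1/(2\kappa^2m)}E_l+C/m\qquad\text{as long as }E_l\le\kappa m .
\]
If also $m\ge4C\kappa$, induction gives $E_l\le4C\kappa^2$, and \eqref{eq-step} covers the times in between. For the finitely many other $m$, Lemma~\ref{lem-short} bounds $h_i$ on $[\tau_i,\infty)$.

Since $|\hat h_i'|\le1$, Step 1 extends \eqref{eq-lipschitz} to all times.

\emph{Step 2: $h_i\asymp\hat h_i$.} For $\tau\ge\tau_i$ this follows from Step 1 and $h_i\ge m$. Let $\tau\le\tau_i$, so that $h_i\ge\kappa m$. The upper bound is \eqref{eq-lipschitz}. If $m\ge m_0$, then \eqref{eq-step} gives $h_i(\tau-1)\ge h_i(\tau)+\frac14$, which implies the lower bound. If $m<m_0$, we iterate Lemma~\ref{lem-growth} backwards from $\tau_i$. This yields a sequence of times tending to $-\infty$, with gaps at most $T_m$, along which $h_i$ gains at least $1$ at each step. With \eqref{eq-lipschitz} and $h_i\ge\kappa m$ the lower bound follows.

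As $\hat h_i$ is decreasing, we now know that $\ba\asymp1/\hat h_k$.

\emph{Step 3: the difference for $\tau\le\tau_i$.} The function $\Phi(h)=h+m\log(h/m-1)$ has $\tau$-derivative $-1$ along solutions of \eqref{eq-ode}, and $1\le\Phi'\le2$ for $h\ge2m$. Summing \eqref{eq-step} over unit steps we obtain
\[
|h_i-\hat h_i|(\tau)\le|\Phi(h_i)-\Phi(\hat h_i)|(\tau)\le C+C\int_\tau^{\tau_i}\frac{d\tau'}{\hat h_k}.
\]
By \eqref{eq-ode}, $q_i'=1/\hat h_i-1/m$ and $(\log q_i)'=-1/\hat h_i$. Hence $1/\hat h_k=-(\log q_i+q_i-q_k)'$. Since $q_i(\tau_i)\ge1$, the integral is at most the value at $\tau$ of
\[
\log q_i+q_i-q_k\le\log(2+q_k)+2(q_i-q_k).\qedhere
\]
\end{proof}

This defines the numbers $\mu_i$. We record that
\begin{equation}\label{eq-compare}
\alpha_i^*\asymp\alpha_i\asymp\frac1{m(1+q_i)},\qquad\ba\asymp\alpha_k\le C\eps .
\end{equation}
For $s\ge0$, the bound $|\hat h_k'|\le1$ and \eqref{eq-lipschitz} give
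\begin{equation}\label{eq-slow}
\eps(\tau+s)\le(1+s)\eps(\tau),\qquad|\alpha_i(\tau+s)-\alpha_i(\tau)|\le C(1+s)\alpha_i(\tau)\alpha_i(\tau+s).
\end{equation}

\begin{corollary}\label{cor-parabolic}
Wherever $\ba\jy^2\le\delta_0$ we have
\[
\frac{u^2}{2m}=1-\frac12\sum_i\alpha_i(y_i^2-2)+O(\ba^2\jy^3).
\]
\end{corollary}

\begin{proof}
At $y=0$ this follows from \eqref{eq-radius}, \eqref{eq-slow} and Lemma~\ref{lem-rough}. By Lemma~\ref{lem-cylinder} and \eqref{eq-fine}, the $y_i$ derivative of $u^2/2m$ is $-F_i/(mb\sqrt F)=-\alpha_iy_i+O(\ba^2\jy^2)$.
\end{proof}

\section{Intermediate region}\label{sec-inter}

\begin{lemma}\label{lem-outer}
We have $\bd_i^{\,2}\le Ch_i$. At every point with $x_1=\dots=x_{i-1}=0$,
\begin{equation}\label{eq-outer}
|F_i-\alpha_ix_i|\le C\eps\sqrt{\alpha_iF}.
\end{equation}
\end{lemma}

\begin{proof}
At a point $X\in M_t$ with $x=se_i$, convexity gives $DF\cdot(p_i-X)\le0$, that is,
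\begin{equation}\label{eq-support}
(d_i-s)F_i\le br^2\le CF .
\end{equation}
Suppose that $h_i$ is large and $d_i>s:=\sqrt{h_iF}$. By \eqref{eq-fine} and \eqref{eq-compare}, $|F_i-\alpha_is|\le C\alpha_i\sqrt F\log h_i$. Hence $F_i\ge\frac12\sqrt{\alpha_iF}$, and \eqref{eq-support} gives $d_i\le Cs$. If instead $h_i\le C$, then $m\le C$. By (P1) we then have $F_i\ge c\sqrt F$ when $s$ is a small fixed multiple of $\sqrt F$, and \eqref{eq-support} gives $d_i\le C\sqrt F$.

At the points in \eqref{eq-outer} we now have $\jy^2\le1+\sum_{j\ge i}\bd_j^{\,2}\le Ch_i$. So $\Lambda\le C\log(2+q_i)$ by \eqref{eq-Theta}. If $\alpha_i^*\le\eta$, then \eqref{eq-fine} and $q_i\ge q_k$ yield
\[
\frac{|F_i-\alpha_ix_i|}{\sqrt{\alpha_iF}}\le C\sqrt{\alpha_i\ba}\,\Lambda\le\frac{C\log(2+q_i)}{m\sqrt{(1+q_i)(1+q_k)}}\le C\eps .
\]
If $\alpha_i^*>\eta$, then $\alpha_i\ge c$ and $\eps\ge c$. In this case \eqref{eq-outer} follows from $|F_i|\le|x_i|\le C\sqrt F$.
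\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ellipsoid} and of Theorem~\ref{thm-main} (i), (ii), (iv)]
By scaling it suffices to consider $\tau=0$. Quantities without an argument are taken at that time. Given $X=(x,x')\in M_{-1}$, we move to $(0,x')$ by shrinking first $x_1$ to zero, then $x_2$, and so on. Along this path $F$ decreases, and \eqref{eq-outer} applies on the $i$-th segment. Consider a point $\tilde X$ of that segment with $F=e^{-s}$. There $|\tilde x_i|\le Ce^{-s/2}\sqrt{h_i(s)}$. By \eqref{eq-outer}, \eqref{eq-compare}, \eqref{eq-slow} and Lemma~\ref{lem-rough},
\[
|F_i(\tilde X)-\alpha_i\tilde x_i|\le C(1+s)\,\eps\,e^{-s/2}\sqrt{\alpha_i(s)}\le C\eps\sqrt{\alpha_i}.
\]
Integration along the path gives
\[
\Bigl|1-F(0,x')-\frac12\sum_i\alpha_ix_i^2\Bigr|\le C\eps\sum_i\sqrt{\alpha_i}\,|x_i|\le C\eps .
\]
If $F(0,x')=e^{-s}$, then Lemma~\ref{lem-rough} gives $0\le r^2/2m-F(0,x')\le Ce^{-s}\ba(s)\le C\eps$. For $x'=0$ the difference vanishes. So the quantity
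\[
Q=\frac{r^2}{2m}+\frac12\sum_i\alpha_ix_i^2
\]
satisfies $|Q-1|\le C\eps$ and $1\le Q+C\sqrt Q$. The second inequality gives $Q\ge c$, and therefore $|\log Q|\le C\eps$. At the tips this says that
\begin{equation}\label{eq-axis}
\bigl|\log(\alpha_i\bd_i^{\,2}/2)\bigr|\le C\eps .
\end{equation}
These two bounds give (ii). Combining \eqref{eq-axis} with Proposition~\ref{prop-axes} gives (iv). The right-hand sides of (ii) and (iv) are at most $C/n$, so Theorem~\ref{thm-ellipsoid} follows.

For (i), note that $\bd_i^{\,-2}\le C\ba$ and $\ba\asymp\bd_k^{\,-2}\le C\eps$. Where $\ba\jy^2\le\delta_0$, (i) follows from Corollary~\ref{cor-parabolic} and \eqref{eq-axis}. Elsewhere $\jy^3/\bd_k^{\,2}\ge c$, and (i) follows from (ii).
\end{proof}

\section{Tip region}\label{sec-tip}

\subsection{Proof of Theorem~\ref{thm-main} (iii)}
By \eqref{eq-outer} and \eqref{eq-axis},
\[
\frac1{H(p_i)}=F_i(p_i)=\frac{2F}{d_i}\bigl(1+O(\eps)\bigr).
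\]
Since also $F_i(p_i)\ge F/d_i$ by \eqref{eq-convex}, this proves the first claim.

Let $k=1$ and let $\eps$ be small. On the cap, \eqref{eq-outer} gives $F_1=(1+O(\eps))F_1(p_1)$. So for a suitable $C$ in the definition of $\lambda_\pm$,
\[
(\arctan g')'+\frac mr\,g'=\frac H{\nu_1}=\frac1{F_1}\in[\lambda_-,\lambda_+].
\]
By \eqref{eq-bowl}, the function $\arctan g'-\arctan\Psi'_{\lambda_+}$ decreases wherever it is positive. It vanishes at $r=0$, so $g'\le\Psi_{\lambda_+}'$. The lower bound is proved in the same way.\qed

\subsection{Proof of Theorem~\ref{thm-sharp}}
The point is that the turning of the normal near the tip shortens the oval by a definite amount. Scale so that $t=-1$, and consider the profile curve of $M_{-1}$ over $x=se_k$, $0\le s\le d=d_k$. Write
\[
\alpha=\alpha_k(0),\qquad q=q_k,\qquad f=F_k,\qquad Z(s)=\frac{r^2}{2m}+\frac{\alpha s^2}2,\qquad s_0=\theta\alpha^{-1/2}.
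\]
We first choose $\theta=\theta(k)$ small and then $q_*$ large. Recall that $\alpha\asymp\ba\asymp1/(mq)$ and $d\asymp\alpha^{-1/2}$.

Let $s\le s_0$. By Lemma~\ref{lem-cylinder}, $r^2\ge m/2$. Hence $1/(4k+4)\le F\le1$ on the segment from $(se_k,x')$ to $(0,x')$. On this segment $\ba\jy^2\le C(\alpha+\theta^2)\le\delta_0$, so $\Lambda\le C$. By \eqref{eq-fine} and \eqref{eq-slow}, $|F_k-\alpha x_k|\le C\alpha^{3/2}$ there. Integrating and using Lemma~\ref{lem-rough} we get
\begin{equation}\label{eq-Z1}
Z=1+O(\alpha)\qquad\text{on }[0,s_0].
\end{equation}

On the whole curve, \eqref{eq-fine} gives $|f-\alpha s|\le C\alpha^{3/2}\Lambda$. As $\Lambda\le C\log q$, we have $f\asymp\sqrt\alpha$ on $[s_0,d]$. From \eqref{eq-convex} and \eqref{eq-support} we get $1\le br^2d/(d-s)$, and so $H\le1/(br)\le rd/(d-s)$. Thus $\Theta\le Cd^2/(d-s)^2$ and $\int_0^d\Lambda\,ds\le Cd$. It follows that
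\[
\int_0^d|f-\alpha s|\,ds\le C\alpha .
\]
The curvature of the curve is $\nu_k'=d\nu_k/ds\ge0$, and $1/H=f/\nu_k$. Since $\tr S=1$ and $S\ge0$, we have $1\ge mb+f\nu_k'/\nu_k$. Using $mb\le1$ we find
\[
-Z'=\frac f{mb}-\alpha s\ge f-\alpha s+f^2(\log\nu_k)' .
\]
Now $\nu_k(d)=1$, while $\nu_k(s_0)=Hf\le C\sqrt{m\alpha}\le Cq^{-1/2}$. Therefore
\begin{equation}\label{eq-Z2}
Z(s_0)-Z(d)\ge c\,\alpha\log q-C\alpha .
\end{equation}

Let $E\subset K_{-1}\subset e^\zeta E$. We may assume that $\zeta\le1$. The quadratic form defining $E$ takes values in $[1,e^{2\zeta}]$ on $M_{-1}$, and so does its average over the reflections and $O(m+1)$. On our curve this average equals $A_1r^2/2m+A_2s^2$, and setting $s=0$ shows that $A_1\ge m/n$. Hence $Z=A_3+A_4s^2+O(\zeta)$ on $[0,d]$, for some numbers $A_3$ and $A_4$. By \eqref{eq-Z1}, $|A_4|s_0^2\le C(\alpha+\zeta)$. Since $d\le Cs_0$, it follows that $Z(s_0)-Z(d)\le C(\alpha+\zeta)$. For large $q_*$, comparison with \eqref{eq-Z2} gives $\zeta\ge c\,\alpha\log q\ge c\,\eps$.\qed

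\section{Constructing the barriers}\label{sec-barriers}

It remains to prove Lemma~\ref{lem-barriers}. The linear equations above have sources of size $\Theta$, which is large near the tips. We absorb them with $\log\Theta$, corrected in low dimensions by a multiple of $|S|^2$.

\subsection{A gradient inequality}
The use of the Codazzi equations in the next lemma goes back to Huisken \cite{Hu}.

\begin{lemma}\label{lem-codazzi}
There is $C_0=C_0(k,m)\in[0,C]$, equal to $0$ for large $m$, such that
\[
|\nabla\log H|^2\le\tfrac12|A|^2+C_0|\nabla S|^2 .
\]
\end{lemma}

\begin{proof}
For large $m$, Proposition~\ref{prop-hessian} gives $|\nabla\log H|^2\le CH^2/m^2\le H^2/2n\le\frac12|A|^2$. Suppose that no $C_0$ works for some fixed $m$. By (P1) there is then an ancient noncollapsed flow with a point where $H=1$, $\nabla H\ne0$ and $\nabla S=0$. At that point $\nabla A=\nabla H\otimes S$. This tensor is totally symmetric, so $S$ has rank one. By the strong maximum principle for $A$, the flow is the product of $\R^{n-1}$ and a convex ancient curve shortening flow. By \cite{BLT} the curve is a line, a circle, a Grim Reaper or an Angenent oval. Only the circle is noncollapsed with $H>0$, and it has $\nabla H=0$. This is a contradiction.
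\end{proof}

\subsection{Proof of Lemma~\ref{lem-barriers}}
Take $C_0$ from Lemma~\ref{lem-codazzi}. By \eqref{eq-Theta} and $|S|\le1$ we can choose $C_1$ so that $\Lambda\ge10$. Then $\Lambda\le C\log(2+\Theta)\le C\sqrt\Theta$. By \eqref{eq-L},
\[
\cD_0\Lambda=-1+2F\bigl(|A|^2-|\nabla\log H|^2+C_0|\nabla S|^2\bigr)\ge-1+F|A|^2\ge-1+\frac m{2n}\Theta .
\]
We have $FH\pd_\nu\log\Theta=1-m\rho\Theta$. So Proposition~\ref{prop-hessian}, together with (P1) when $C_0\ne0$, gives
\[
FH|\pd_\nu\Lambda|+F|\nabla\Lambda|^2\le C\Theta .
\]
Hence $\cD_a\Lambda\ge c\,\Theta-1$ if $\eta$ is small. From \eqref{eq-chart}, $\Theta\ge c$ and $a\le\frac1{20}$ we get, for $2\le j\le7$,
\[
\cD_a\jy^j\ge\jy^j\Bigl(\frac9{10}-C\frac{\sqrt\Theta}{\jy}\Bigr).
\]
The product rule $\cD_a(vw)=v\cD_aw+w\cD_av-2F\nabla v\cdot\nabla w$ now yields
\[
\cD_aV_j\ge\jy^j\Bigl(\frac9{10}\Lambda-1+c\,\Theta-C\frac\Theta{\jy}\Bigr).
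\]
Here $\frac9{10}\Lambda-1\ge\frac34\Lambda$. For $|y|\ge L$ with $L$ large, the last term is absorbed by $c\,\Theta/2$. For $|y|\le L$ it is bounded, by \eqref{eq-Theta}. This proves (a).

For (b) let $\Gamma=|x|-C_3\sqrt m/H$. If $|y|\ge1$, then $1/|x|\le1/\sqrt F\le CH/\sqrt m$ by \eqref{eq-Theta}. So
\[
\cL|x|\le\frac k{|x|}+C\frac Hm\le C\frac H{\sqrt m},\qquad\text{while}\qquad\cL\frac{\sqrt m}H=\sqrt m\,\frac{|A|^2}H\ge\frac H{(k+1)\sqrt m}.
\]
For large $C_3$ we get $\cL\Gamma\le0$, that is, $\cD_0\Gamma\ge0$. Finally $\sqrt m/H\le C\sqrt F$, so $\Gamma\ge|x|/2$ for $|y|\ge L$ once $L$ is large enough.\qed

\end{document}
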